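\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\de{\delta}
\def\ga{\gamma}
\def\si{\sigma}
\def\ub{\bar u}

\begin{document}

\title{Regularity of Transition Fronts in Nonlocal Dispersal Equations with Arbitrary Growth Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Shen and Shen proved that transition fronts of $u_t=J\ast u-u+f(t,x,u)$ are continuously differentiable in space when $f_u$ stays uniformly below $1$ near $u=0$. For larger growth rates, they required a Harnack inequality or an exact decay rate of the front. We remove all of these conditions. Under a mild smoothness assumption on $f$, every transition front coincides, outside a null set of positions, with a $C^1$ front whose derivative is bounded. The null set is empty if the front is continuous at one time or if $f_u\le1$ near $0$, and it can be any null set when $f=f(u)$ and $f'(0)>1$. We also answer their question on the balanced bistable case: differentiability persists in the same sense, but the derivative can be unbounded.

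\tableofcontents

\section{Introduction}

The equation
\begin{equation}\label{main}
u_t=J\ast u-u+f(t,x,u),\quad (t,x)\in\R\times\R,
\end{equation}
describes a population or a phase variable that reacts locally and disperses by jumps with law $J$. Its fronts have been studied in homogeneous media \cite{BFRW,Ch,CD}, in space heterogeneous media \cite{CDM,LZ}, and in time heterogeneous media \cite{SSk,SSi,SSb}. Unlike a reaction-diffusion equation, \eqref{main} does not smooth its solutions, and it amplifies a spatial irregularity at the rate $f_u-1$. Since the usual proofs of stability and uniqueness differentiate the front, one needs to know which fronts are differentiable. This is the question studied here.

We start from the hypotheses of Shen and Shen \cite{SS}, whose results we quote with the numbering of the arXiv version.

\begin{itemize}
\item[\bf(H1)] $J\in C^1(\R)$ is even and nonnegative, $\int_\R J=1$, and $\int_\R(J+|J'|)e^{\ga|x|}dx<\infty$ for every $\ga>0$.
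\item[\bf(H2)] (a) The functions $f,f_x,f_u$ are continuous and bounded on $\R^2\times[0,1]$, and $f_u\le0$ for $u\in[\theta_1,1]$, where $\theta_1\in(0,1)$.

(b) $f_B(u)\le f(t,x,u)\le f_M(u)$, where $f_B,f_M\in C^2([0,1])$ vanish at $0$ and $1$, $f_M>0$ on $(0,1)$, and for some $\theta\in(0,1)$ we have $f_B<0$ on $(0,\theta)$ and $f_B>0$ on $(\theta,1)$.

(c) $\int_0^1f_B>0$, and $u_t=J\ast u-u+f_B(u)$ has a traveling wave from $1$ to $0$ with nonzero speed.
\item[\bf(H3)] $f_u\le1-\ka_0$ for $u\in[0,\theta_0]$, where $\ka_0>0$ and $\theta_0\in(0,\theta_1)$.
\end{itemize}

Solutions are measurable in $x$, are $C^1$ in $t$, and satisfy \eqref{main} at every point. The following notion is that of \cite{BH,SS}.

\begin{defn}
A solution $u:\R^2\to(0,1)$ is a {\rm transition front} with {\rm interface location function} $X:\R\to\R$ if, uniformly in $t$, $u(t,x+X(t))$ tends to $1$ as $x\to-\infty$ and to $0$ as $x\to\infty$.
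\end{defn}

The main theorem of \cite{SS}, Theorem 1.2 there, states that under (H1)--(H3) every transition front is $C^1$ in $x$ with bounded derivative. Hypothesis (H3) excludes the Fisher nonlinearity $ru(1-u)$ for all $r\ge1$. Without (H3), Theorems 1.3 and 1.4 of \cite{SS} assume that $f_{xu}$ and $f_{uu}$ are bounded, and they apply only to fronts already known to satisfy
\begin{equation}\label{harnack}
u(t,x)\le Ce^{r|x-y|}u(t,y),\quad t,x,y\in\R,
\end{equation}
or to decay exactly like $e^{-r(x-X(t))}$ with $r$ small. The other closely related results concern specially constructed solutions. Li, Sun and Wang \cite{LSW} assume $f'<1$. Lim and Zlato\v s \cite{LZ} allow larger growth rates and obtain Lipschitz fronts from suitable approximating solutions, and \cite{SSk} verifies \eqref{harnack} for the fronts built there. We know of no earlier result on arbitrary fronts without (H3).

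We replace (H3) by a smoothness condition that places no restriction on the size of $f_u$.

\begin{itemize}
\item[\bf(H4)] $\sup|f_x(t,x,u)|/u<\infty$, and $f_u(t,x,u)\to f_u(t,x,0)$ as $u\to0$, uniformly in $(t,x)$.
\end{itemize}
This is weaker than the boundedness of $f_{xu}$ and $f_{uu}$.

A $C^1$ {\it representative} of a transition front $u$ is a transition front $\ub\in C^1(\R^2)$ that equals $u$ on $\R\times(\R\setminus N)$ for some Lebesgue null set $N$. It is unique if it exists, and we write $N(u)$ for the smallest such $N$. Our main result is the following.

\begin{thm}\label{thm-main}
Suppose (H1), (H2) and (H4). Then every transition front $u$ of \eqref{main} has a $C^1$ representative $\ub$. For every $\ga>0$ there is $C>0$ such that
\begin{equation}\label{main-est}
\ub(t,x)+|\ub_x(t,x)|\le C\int_\R e^{-\ga|x-y|}\,\ub(t,y)\,dy,\quad (t,x)\in\R^2.
\end{equation}
In particular, $\sup_{\R^2}|\ub_x|<\infty$.
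\end{thm}

\begin{cor}\label{cor}
In Theorem \ref{thm-main}, $u=\ub$ everywhere in each of the following cases:
\begin{itemize}
\item[\rm(i)] $u(t_0,\cdot)$ is continuous for some $t_0$;
\item[\rm(ii)] $f_u\le1$ for $u\in[0,\theta_0]$, for some $\theta_0>0$;
\item[\rm(iii)] $u$ satisfies \eqref{harnack}, or there are $r,C>0$ and $x_0$ such that $C^{-1}\le e^{rx}u(t,x+X(t))\le C$ for all $x\ge x_0$ and $t\in\R$.
\end{itemize}
In case {\rm(iii)}, also $\sup|u_x|/u<\infty$.
\end{cor}

Thus every continuous transition front is $C^1$ with bounded derivative, whatever the growth rate. Case (ii) covers the borderline nonlinearity $u(1-u)$. Case (iii) contains Theorems 1.3 and 1.4 of \cite{SS}, with no bound on $r$. We do not claim that $|\ub_x|/\ub$ is bounded for all fronts.

The idea of the proof is as follows. As in \cite{SS}, we regard \eqref{main} as an ordinary differential equation at each $x$ and integrate from $t=-\infty$. Ahead of the front, an irregularity at $x$ grows at about the rate $f_u(t,x,0)-1$, which may be large. We show that a weighted average of $u$ around $x$ grows faster than this, by a fixed margin. Since that average is bounded, it must have been small enough in the past to compensate for the amplification. The margin comes from the divergence of $\int_{-1}^1dx/|x|$. The same divergence underlies the existence of principal eigenfunctions of nonlocal operators in \cite{HMMV,Co10}, and we borrow that idea.

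Next, we consider the problem raised after Theorem 1.2 in \cite{SS}: are bistable fronts regular when the equation for $f_B$ has smooth stationary waves instead of moving ones? We use the following hypothesis.

\begin{itemize}
\item[\bf(H2$_0$)] (H2)(a) and (H2)(b) hold, $f_B'(0)<0$, $f_B'(1)<0$, $f_B'(\theta)>0$, and there is a nonincreasing $\phi\in C^1(\R)$ with
\[
J\ast\phi-\phi+f_B(\phi)=0,\quad\phi(-\infty)=1,\quad\phi(\infty)=0.
\]
\end{itemize}

\begin{thm}\label{thm-bal}
Suppose (H1), (H2$_0$), and either (H3) or (H4). Suppose also that $f_u$ is uniformly continuous in $u\in[0,1]$, uniformly in $(t,x)$. Then every transition front of \eqref{main} has a $C^1$ representative.
\end{thm}

Here $f_u$ may exceed $1$ inside the interface, and the front may stay in one region forever. The last theorem shows that the null set in Theorem \ref{thm-main} is necessary, that (H4) cannot be omitted, and that no gradient bound can be added to Theorem \ref{thm-bal}.

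\begin{thm}\label{thm-sharp}
Suppose (H1).
\begin{itemize}
\item[\rm(i)] Let $f=f(u)$ satisfy (H2) and $f'(0)>1$. Let $U(t,x)=\varphi(x-ct)$ be a traveling wave with $c>0$ and a $C^1$ profile decreasing from $1$ to $0$. For every null set $N\subset\R$ there is a transition front $u$ with $\ub=U$ and $N(u)=N$.
\item[\rm(ii)] For every measurable $\zeta:\R\to[-1,1]$ there are $c>0$ and a nonlinearity $f$ satisfying (H2) and $\sup|f_x|/u<\infty$, for which $u(t,x)=(1+e^{x-ct-\zeta(x)})^{-1}$ is a transition front.
\item[\rm(iii)] For every $f_B$ as in (H2$_0$) there is $f$ with the following properties. It satisfies (H2$_0$) and (H3), has bounded $f_{xu}$ and $f_{uu}$, lies below a bistable function of $u$, and admits a transition front $u\in C^1(\R^2)$ with $\sup_x|u_x(t,x)|\to\infty$ as $t\to\infty$.
\end{itemize}
\end{thm}

For $f=ru(1-u)$ with $r>0$, waves as in (i) exist by \cite{CD}. Hence all transition fronts of this equation are continuous if and only if $r\le1$.

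Section \ref{s2} contains estimates for the kernel and a criterion for differentiability. Theorem \ref{thm-main} and Corollary \ref{cor} are proved in Section \ref{s3}, Theorem \ref{thm-bal} in Section \ref{s4}, and Theorem \ref{thm-sharp} in Section \ref{s5}.

\section{Kernel estimates and a differentiability criterion}\label{s2}

In this section we assume (H1), (H2)(a) and (H2)(b). We fix $L\ge1$ with $|f_u|,|f_x|\le L$, and with $|f_x|\le Lu$ when (H4) holds. The constant $C$ may change from line to line.

We record three elementary facts. Since $J(x)\le\int_{|x|}^\infty|J'|$,
\begin{equation}\label{Jdecay}
J(x)\le C_\ga e^{-\ga|x|}\quad\text{for every }\ga>0.
\end{equation}
Since $J\ast J$ is continuous and $(J\ast J)(0)=\int J^2>0$, the convolution powers of $J$ satisfy the following:
\begin{equation}\label{Jpower}
\text{for every $R>0$ there is $k\ge1$ with }\min_{[-R,R]}J^{\ast k}>0.
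\end{equation}
Finally, if $q\ge0$ is bounded and $q_t\ge J\ast q-C_0q$, then iteration of Duhamel's formula gives
\begin{equation}\label{duhamel}
q(t,\cdot)\ge e^{-C_0\tau}\frac{\tau^k}{k!}\,J^{\ast k}\ast q(t-\tau,\cdot),\quad\tau>0,\ k\ge1.
\end{equation}

The first lemma is a variant of the stationary Harnack inequalities in \cite{Co12} and \cite[Lemma 2.2]{LZ}.

\begin{lem}\label{lem-chain}
Let $\beta>0$, and let $p:\R\to[0,\infty)$ be measurable with $p\ge\beta J\ast p$. There are $C,K>0$ such that
\[
(J\ast p)(x+y)\le Ce^{K|y|}p(x),\quad x,y\in\R.
\]
Moreover, $p>0$ everywhere unless $p=0$ almost everywhere.
\end{lem}

\begin{proof}
By \eqref{Jpower}, $p\ge e^{-K}\mathbf 1_{[-2,2]}\ast p$ for some $K>0$. We have $\mathbf 1_{[-2,2]}\ast\mathbf 1_{[-n,n]}\ge\mathbf 1_{[-n-1,n+1]}$ for $n\ge1$. By induction,
\[
\int_{x-n}^{x+n}p\le e^{Kn}p(x),\quad n=1,2,\dots.
\]
This gives the positivity. By \eqref{Jdecay} with $\ga=K+1$,
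\[
(J\ast p)(x+y)\le C\sum_{n\ge1}e^{-(K+1)n}e^{K(n+|y|+1)}p(x)\le Ce^{K|y|}p(x).\qedhere
\]
\end{proof}

We now construct the weight that produces the margin of growth.

\begin{lem}\label{lem-weight}
For every $\ga>0$ there are $\rho,\la\in(0,1)$, constants $C,K>0$ and an even measurable function $\Psi$ such that
\begin{gather}
C^{-1}e^{-K|x|}\le\Psi(x)\le Ce^{-\ga|x|},\qquad J\le C\Psi,\qquad |J'|\ast\Psi\le C\Psi,\label{w1}\\
J\ast\Psi\ge(\la+V)\Psi,\quad\text{where}\quad V(x)=\begin{cases}L|x|,&|x|\le\rho,\\2L,&|x|>\rho.\end{cases}\label{w2}
\end{gather}
\end{lem}

\begin{proof}
Choose $\beta>0$ with $\beta\le1/(4L+2)$ and $\beta\int Je^{\ga|x|}dx\le\frac12$. Choose $\rho\in(0,1)$ with $j:=\min_{[-2\rho,2\rho]}J\ast J>0$. Set
\[
\psi(x)=\frac{\mathbf 1_{[-\rho,\rho]}(x)}{\la+L|x|},\qquad\Psi=\psi+\sum_{n\ge1}\beta^nJ^{\ast n}\ast\psi,
\]
where $\la\in(0,1)$ is so small that
\[
\int_\R\psi=\frac2L\log\Big(1+\frac{L\rho}\la\Big)\ge\frac2{\beta j}.
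\]
Since $\beta J\ast e^{-\ga|\cdot|}\le\frac12e^{-\ga|\cdot|}$, the series converges, $\Psi\le Ce^{-\ga|\cdot|}$, and $\Psi=\psi+\beta J\ast\Psi$.

For $|x|>\rho$ we have $J\ast\Psi=\Psi/\beta\ge(\la+2L)\Psi$. For $|x|\le\rho$ we have $J\ast\Psi\ge\beta J\ast J\ast\psi\ge2$, and so
\[
(\la+L|x|)\Psi=1+\beta(\la+L|x|)J\ast\Psi\le1+\tfrac12J\ast\Psi\le J\ast\Psi.
\]
This proves \eqref{w2}. In particular $\la\Psi\le J\ast\Psi\le\Psi/\beta$, and Lemma \ref{lem-chain} yields $\Psi(x+y)\le Ce^{K|y|}\Psi(x)$. The rest of \eqref{w1} follows from this inequality, $\Psi(0)>0$, \eqref{Jdecay} and (H1).
\end{proof}

Let $u$ be a transition front, and put $F=J\ast u$. As $|u_t|\le1+L$, the functions $F$ and $F_x=J'\ast u$ are bounded and continuous on $\R^2$. For each $x$, the function $u(\cdot,x)$ solves the scalar equation
\begin{equation}\label{ode}
w_t=F(t,x)-w+f(t,x,w).
\end{equation}
When applying the standard theorems on dependence on parameters to \eqref{ode}, we extend $f$ by odd reflection across $u=0$ and $u=1$.

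Let $g\in C^1(\R)$ satisfy
\[
0\le g(x)\le u(t,x),\qquad F(t,x)-g(x)+f(t,x,g(x))\ge0\quad\text{on }\R^2.
\]
The choice $g=0$ is always allowed. Let $w^s$ solve \eqref{ode} for $t\ge s$ with $w^s(s,x)=g(x)$. By scalar comparison, $g\le w^s\le u$, and $w^s$ increases as $s$ decreases. Therefore
\begin{equation}\label{ubar}
\ub=\lim_{s\to-\infty}w^s
\end{equation}
exists, solves \eqref{ode}, and satisfies $0\le\ub\le u$. It is positive, because $F>0$. By uniqueness for \eqref{ode}, the set
\[
N=\{x:\ub(t,x)\ne u(t,x)\}
\]
does not depend on $t$. Each $w^s$ is $C^1$ in $x$, and
\begin{equation}\label{wx}
w^s_x(t,x)=E^s(s,t,x)g'(x)+\int_s^tE^s(\tau,t,x)b^s(\tau,x)\,d\tau,
\end{equation}
where
\[
E^s(\tau,t,x)=e^{\int_\tau^t[f_u(r,x,w^s(r,x))-1]dr},\qquad b^s=J'\ast u+f_x(\cdot,\cdot,w^s).
\]
Note that $|b^s|\le B:=\|J'\|_{L^1}+L$.

\begin{lem}\label{lem-crit}
{\rm(i)} Let $I$ be an open interval and $T\in\R$. Suppose that there are $C,\ep>0$ such that, for $x\in I$ and $s\le\tau\le T$,
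\begin{equation}\label{crit}
\begin{split}
E^s(\tau,T,x)|b^s(\tau,x)|&\le Ce^{-\ep(T-\tau)},\\
E^s(s,T,x)|g'(x)|&\le Ce^{-\ep(T-s)}.
\end{split}
\end{equation}
Then $\ub\in C^1(\R\times I)$, and $\ub_x(T,\cdot)=\lim_{s\to-\infty}w^s_x(T,\cdot)$ on $I$.

{\rm(ii)} If $\ub\in C^1(\R^2)$ and $N$ is null, then $\ub$ is the $C^1$ representative of $u$, and $N(u)=N$.
\end{lem}

\begin{proof}
(i) Define $E$ and $b$ like $E^s$ and $b^s$, with $\ub$ in place of $w^s$. Then $E^s\to E$ and $b^s\to b$ pointwise. By \eqref{wx}, \eqref{crit} and dominated convergence, $w^s_x(T,\cdot)$ converges pointwise and boundedly on $I$ to
\[
z(x)=\int_{-\infty}^TE(\tau,T,x)b(\tau,x)\,d\tau.
\]
Hence $\ub(T,\cdot)$ is a primitive of $z$, and so it is continuous on $I$. By continuous dependence for \eqref{ode}, $\ub$ is continuous on $\R\times I$. So $E$ and $b$ are continuous there, and $z$ is continuous by dominated convergence. Thus $\ub(T,\cdot)\in C^1(I)$, and differentiable dependence for \eqref{ode} gives $\ub\in C^1(\R\times I)$.

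(ii) We have $J\ast\ub=F$, so $\ub$ solves \eqref{main}. For each $t$, $\ub(t,\cdot)$ is continuous and equals $u(t,\cdot)$ on a dense set. Hence $\ub$ is a transition front with the same $X$.
\end{proof}

\section{Proof of Theorem \ref{thm-main} and Corollary \ref{cor}}\label{s3}

Let $u$ be a transition front. We use (H2)(c) only through \cite[Theorem 2.2]{SS}, which states that under (H1) and (H2) there are $c_1,T_1>0$ with
\begin{equation}\label{prop}
X(t)-X(s)\ge c_1(t-s-T_1),\quad t\ge s.
\end{equation}
Until the end of the proof of Proposition \ref{prop-C1} we assume only (H1), (H2)(a), (H2)(b), (H4), and the following consequence of \eqref{prop}:
\begin{equation}\label{weakprop}
\sup_{s\le t}\,[X(s)-X(t)]<\infty,\qquad\lim_{t\to-\infty}X(t)=-\infty.
\end{equation}

Fix $\ga>0$, take $\Psi,\rho,\la$ from Lemma \ref{lem-weight}, and set
\[
M=\Psi\ast u,\qquad a(t,x)=f_u(t,x,0),\qquad\ep=\la/4.
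\]
The function $M$ is positive and bounded. Dividing $|f(t,x,v)-f(t,y,v)|\le Lv|x-y|$ by $v$ and letting $v\to0$, we see that $a$ is $L$-Lipschitz in $x$. By (H4) there is $\theta_*\in(0,1)$ with
\begin{equation}\label{small}
|f_u(t,x,v)-a(t,x)|\le\ep,\quad|f(t,x,v)-a(t,x)v|\le\ep v,\quad v\in[0,\theta_*].
\end{equation}
By \eqref{weakprop} we can choose $L_0,L_1>0$ such that
\begin{align*}
u(s,y)&\le\theta_*\quad\text{if }s\le t\text{ and }y\ge X(t)+L_0-1,\\
u(t,y)&\ge\theta_1\quad\text{if }y\le X(t)-L_1.
\end{align*}
Let $Q=\{(t,x):x>X(t)+L_0\}$. For every bounded interval $I$, we have $\{T\}\times I\subset Q$ when $T$ is sufficiently negative. Outside $Q$,
\begin{equation}\label{Mlow}
M\ge\theta_1\int_{L_0+L_1}^\infty\Psi>0.
\end{equation}

The key estimate compares the growth of $M$ with the amplification factor
\[
A(s,t,x)=e^{\int_s^t[a(\tau,x)-1+\ep]d\tau}.
\]

\begin{lem}\label{lem-key}
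If $(t,x)\in Q$ and $s\le t$, then
\[
A(s,t,x)M(s,x)\le e^{-2\ep(t-s)}M(t,x).
\]
\end{lem}

\begin{proof}
Let $\tau\le t$. For all $y\in\R$,
\[
f(\tau,y,u(\tau,y))\ge[a(\tau,x)-V(x-y)-\ep]\,u(\tau,y).
\]
For $|y-x|\le\rho$ this follows from \eqref{small} and the Lipschitz bound on $a$. For the other $y$ it follows from $f\ge-Lu$ and $a\le L$. Multiply \eqref{main} at $(\tau,y)$ by $\Psi(x-y)$ and integrate in $y$. By \eqref{w2},
\begin{align*}
M_t(\tau,x)&\ge\big[(J\ast\Psi-V\Psi)\ast u\big](\tau,x)+[a(\tau,x)-1-\ep]M(\tau,x)\\
&\ge[a(\tau,x)-1+3\ep]M(\tau,x).
\end{align*}
Integration over $[s,t]$ proves the lemma.
\end{proof}

\begin{prop}\label{prop-C1}
Let $\ub$ be given by \eqref{ubar} with $g=0$. Then $\ub$ is the $C^1$ representative of $u$. Moreover, $\ub\le CM$ on $\R^2$ and $|\ub_x|\le CM$ on $Q$.
\end{prop}

\begin{proof}
{\bf Step 1.} We bound $\ub$. Let $(t,x)\in Q$. For $s\le\tau\le t$ we have $w^s(\tau,x)\le u(\tau,x)\le\theta_*$, so $w^s_t\le F+(a-1+\ep)w^s$ there. By \eqref{w1}, $F\le CM$. Lemma \ref{lem-key} then gives
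\[
w^s(t,x)\le C\int_s^tA(\tau,t,x)M(\tau,x)\,d\tau\le\frac C{2\ep}M(t,x).
\]
Together with \eqref{Mlow}, this shows that $\ub\le CM$ on $\R^2$.

{\bf Step 2.} We show that $N$ is null. For $(t,x)\in Q$, the difference $d=u-w^s\ge0$ satisfies $d_t\le(a-1+\ep)d$ on $[s,t]\times\{x\}$, and $d(s,x)=u(s,x)$. By Lemma \ref{lem-key},
\begin{equation}\label{defect}
0\le u(t,x)-\ub(t,x)\le e^{-2\ep(t-s)}M(t,x)\,\frac{u(s,x)}{M(s,x)},\quad s\le t.
\end{equation}
Let $I$ be a bounded interval with $\{t\}\times I\subset Q$. By the lower bound on $\Psi$, there is $c_I>0$ such that $M(s,x)\ge c_I\int_Iu(s,y)dy$ for all $x\in I$ and all $s$. Hence
\[
\int_I\frac{u(s,x)}{M(s,x)}\,dx\le\frac1{c_I}.
\]
Integrate \eqref{defect} over $I$ and let $s\to-\infty$. It follows that $N\cap I$ is null. Since $I$ is arbitrary, so is $N$.

{\bf Step 3.} We differentiate. By Steps 1 and 2, $u(t,\cdot)\le CM(t,\cdot)$ almost everywhere, for every $t$. By \eqref{w1} and (H4),
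\[
|J'\ast u|\le C|J'|\ast\Psi\ast u\le CM,\qquad|f_x(t,x,w^s)|\le L\ub\le CM.
\]
Thus $|b^s|\le CM$. For $(t,x)\in Q$ and $s\le\tau\le t$, \eqref{small} gives $E^s(\tau,t,x)\le A(\tau,t,x)$. So, by Lemma \ref{lem-key},
\[
E^s(\tau,t,x)|b^s(\tau,x)|\le Ce^{-2\ep(t-\tau)}M(t,x).
\]
This verifies \eqref{crit} for every $T$, with $I=(X(T)+L_0,\infty)$. These intervals exhaust $\R$. The remaining assertions follow from Lemma \ref{lem-crit} and \eqref{wx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-C1}, \eqref{Mlow} and $\Psi\le Ce^{-\ga|\cdot|}$, it remains to prove that $z=\ub_x$ is bounded outside $Q$. For this we follow the passage-time argument of \cite{SS}. We have
\begin{equation}\label{zeq}
z_t=[f_u(t,x,\ub)-1]z+b,\qquad|b|\le B.
\end{equation}
Fix $x$ and let $t_1=\inf\{t:(t,x)\notin Q\}$, which is finite by \eqref{prop}. Since $(t_1-1,x)\in Q$, we have $|z(t_1-1,x)|\le C\sup M$.

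There is $t_2\in[t_1,t_1+1]$ with $X(t_2)\ge x-L_0$. Put $T_2=2+T_1+(L_0+L_1)/c_1$. By \eqref{prop}, $x<X(t)-L_1$ for $t\ge t_1+T_2$. For such $t$ we have $\ub(t,x)\ge\theta_1$, and hence $f_u(t,x,\ub)\le0$.

Gronwall's inequality bounds $|z(\cdot,x)|$ on $[t_1-1,t_1+T_2]$ by a constant $C'$ independent of $x$. For later times, \eqref{zeq} gives $|z|\le\max\{C',B\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The continuous functions $u(t_0,\cdot)$ and $\ub(t_0,\cdot)$ agree almost everywhere, so $N=\emptyset$.

(ii) Fix $x$. For very negative $t$, both $u(t,x)$ and $\ub(t,x)$ lie in $[0,\theta_0]$. By \eqref{ode}, their difference is then nonincreasing in $t$. It is nonnegative and tends to $0$ as $t\to-\infty$, so it vanishes.

(iii) If \eqref{harnack} holds, then $u\le CM$ everywhere, and letting $s\to-\infty$ in \eqref{defect} gives $N=\emptyset$. Now \eqref{main-est} with $\ga=r+1$ gives $|u_x|\le Cu$.

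It remains to deduce \eqref{harnack} from the decay assumption. With $\tau=\theta_1/(2+2L)$, we have $u(t-\tau,y)\ge\theta_1/2$ for $y\le X(t)-L_1$. Apply \eqref{duhamel} to $u$, taking $k$ from \eqref{Jpower} with $R=|x_0|+L_1+1$. This bounds $u$ from below by a positive constant on $\{x\le X(t)+x_0\}$. So $u$ is comparable to $\min\{1,e^{-r(x-X(t))}\}$, and \eqref{harnack} follows.
\end{proof}

\section{Proof of Theorem \ref{thm-bal}}\label{s4}

We assume the hypotheses of Theorem \ref{thm-bal}, and we begin with the stationary wave. The function $p=-\phi'\ge0$ has integral $1$ and satisfies
\[
[1-f_B'(\phi)]\,p=J\ast p.
\]
Thus $J\ast p\le Cp$, and $p>0$ by Lemma \ref{lem-chain}. It follows that $f_B'<1$ on $(0,1)$. Since $f_B'$ is negative at the endpoints, there is $\ka>0$ with $f_B'\le1-\ka$ on $[0,1]$. Hence $\ka p\le J\ast p$. So $p$ is bounded, $p(\pm\infty)=0$, and by Lemma \ref{lem-chain}
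\begin{equation}\label{pharnack}
p(x+y)\le Ce^{K|y|}p(x).
\end{equation}

Let $u$ be a transition front. The next lemma uses the sub-solution of Fife and McLeod \cite{FM}; see \cite{BFRW,Ch} for its nonlocal form.

\begin{lem}\label{lem-FM}
There are $\de_0\in(0,\frac14)$ and $\mu,D>0$ with the following property. If $0<\de\le\de_0$ and $u(s,x)\ge\phi(x-\xi)-\de$ for all $x$, then
\[
u(t,x)\ge\phi(x-\xi+D\de)-\de e^{-\mu(t-s)},\quad t\ge s,\ x\in\R.
\]
\end{lem}

\begin{proof}
Extend $f_B$ linearly to $u<0$. Choose $\de_0$ and $\mu$ so that $f_B'\le-\mu$ on $(-\infty,\de_0]\cup[1-2\de_0,1]$. Let $p_0>0$ be the minimum of $p$ on $\{\de_0\le\phi\le1-\de_0\}$, and let $D=(1+\mu)/(\mu p_0)$. Put $m(t)=\de e^{-\mu(t-s)}$ and $v=\phi(x-\xi+D(\de-m))-m$. Then
\[
v_t-J\ast v+v-f_B(v)=-D\mu mp+\mu m+f_B(\phi)-f_B(\phi-m),
\]
where $\phi$ and $p$ are evaluated at $x-\xi+D(\de-m)$. The difference $f_B(\phi)-f_B(\phi-m)$ is at most $-\mu m$ when $\phi\notin[\de_0,1-\de_0]$, and at most $m$ otherwise. So the right side is nonpositive. Since $f\ge f_B$, Gronwall's inequality for $\sup_x(v-u)_+$ gives $v\le u$.
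\end{proof}

By the definition of a transition front, there is $L_2$ with $u(s,x)\ge\phi(x-X(s)+L_2)-\de_0$ on $\R^2$. Hence
\begin{equation}\label{below}
u(t,x)\ge\phi(x-X(s)+L_2+D\de_0)-\de_0e^{-\mu(t-s)},\quad t\ge s.
\end{equation}
In particular $u(t,X(s)-C)\ge\frac12$ for some $C$ and all $t\ge s$. This implies $\sup_{s\le t}[X(s)-X(t)]<\infty$.

\begin{proof}[Proof of Theorem \ref{thm-bal}]
Suppose first that $X(t)\to-\infty$ as $t\to-\infty$. Under (H4), Proposition \ref{prop-C1} applies. Under (H3), take $g=0$. For a bounded interval $I$, choose $T$ with $u\le\theta_0$ on $(-\infty,T]\times I$. Then, on $I$,
\[
E^s(\tau,T,\cdot)\le e^{-\ka_0(T-\tau)},\qquad0\le(u-w^s)(T,\cdot)\le e^{-\ka_0(T-s)},
\]
and Lemma \ref{lem-crit} applies.

In the remaining case, $X$ is bounded below along a sequence tending to $-\infty$. Letting $s$ run through it in \eqref{below}, we find $\xi$ such that $u(t,x)\ge\phi(x-\xi)$ on $\R^2$. As $u<1$, there is a largest such $\xi$. After translating $\phi$, we assume that it is $0$. Put $q=u-\phi\ge0$ and $h=f-f_B\ge0$. Then
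\begin{equation}\label{qeq}
q_t=J\ast q-q+f_B(u)-f_B(\phi)+h(t,x,u)\ge J\ast q-Cq.
\end{equation}

{\bf Step 1.} We show that $q(t,\cdot)\to0$ in $L^1_{\rm loc}$ as $t\to-\infty$. The argument is of squeezing type, as in \cite{Ch}. Suppose that $\int_Iq(t_n,\cdot)$ is bounded away from $0$ for some bounded interval $I$ and some $t_n\to-\infty$. Choose $R>1$ with $p(x)\le1/(2D)$ for $|x|\ge R-1$. By \eqref{Jpower} and \eqref{duhamel}, there is $m>0$ with $q(t_n+1,\cdot)\ge m$ on $[-R,R]$ for all $n$.

Fix $\eta\in(0,1)$ with $\eta\sup p\le m$ and $\eta\le2D\de_0$. Considering $|x|\le R$ and $|x|>R$ separately, we get
\[
u(t_n+1,x)\ge\phi(x-\eta)-\frac\eta{2D},\quad x\in\R.
\]
Apply Lemma \ref{lem-FM} and let $n\to\infty$. This gives $u(t,x)\ge\phi(x-\eta/2)$ on $\R^2$, contrary to the maximality of $\xi=0$.

{\bf Step 2.} Let $G(t,x)=(J\ast q)(t,x)+h(t,x,\phi(x))\ge0$. We show that
\begin{equation}\label{Gsmall}
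\int_{t-1}^tG(\tau,x)\,d\tau\to0\quad\text{as }t\to-\infty,\text{ locally uniformly in }x.
\end{equation}
For $J\ast q$ this follows from Step 1 and $0\le q\le1$. Next, integrate \eqref{qeq} over $[t-1,t]\times I$ and use $h(\tau,x,\phi)\le h(\tau,x,u)+Cq$. By Step 1, the function $x\mapsto\int_{t-1}^th(\tau,x,\phi(x))d\tau$ tends to $0$ in $L^1_{\rm loc}$. It is Lipschitz uniformly in $t$, so it tends to $0$ locally uniformly.

{\bf Step 3.} We show that \eqref{ode} is contracting near $\phi$ in the distant past. Fix a bounded open interval $I$. Choose $\de>0$ such that $\de\le\phi\le1-\de$ on $I$ and
\[
|h_u(t,x,v)-h_u(t,x,v')|\le\ka/4\quad\text{for }|v-v'|\le\de.
\]
Since $h\ge0$, for $x\in I$ we have
\[
G\ge h(t,x,\phi)-h(t,x,\phi-\de)\ge\de\,[h_u(t,x,\phi)-\ka/4].
\]
Together with $f_B'\le1-\ka$, this yields
\begin{equation}\label{ell}
f_u(t,x,v)-1\le\ell(t,x):=-\frac\ka2+\frac{G(t,x)}\de,\quad v\in[\phi(x),\phi(x)+\de].
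\end{equation}
By \eqref{Gsmall} there is $T$ such that, for $x\in I$ and $\tau\le t\le T$,
\begin{equation}\label{contract}
e^{\int_\tau^t\ell(r,x)dr}\le2e^{-\ka(t-\tau)/4},\qquad\int_{-\infty}^te^{-\ka(t-r)/4}G(r,x)\,dr\le\frac\de8.
\end{equation}

Let $x\in I$ and $s\le T$, and let $w$ solve \eqref{ode} with $0\le w(s)-\phi(x)\le\de/4$. The function $d=w-\phi(x)$ satisfies
\[
d_t=G-d+f(t,x,\phi+d)-f(t,x,\phi).
\]
So it stays nonnegative, and $d_t\le G+\ell d$ as long as $d\le\de$. By \eqref{contract} and continuity, $d\le3\de/4$ on $[s,T]$.

{\bf Step 4.} Take $g=\phi$ in \eqref{ubar}. This is allowed, since $F-\phi+f(t,x,\phi)=G\ge0$. Step 3 applies to $w^s$, so $E^s(\tau,T,x)\le2e^{-\ka(T-\tau)/4}$ on $I$. Thus \eqref{crit} holds.

By Step 1 there are $s_n\to-\infty$ with $q(s_n,x)\to0$ for almost every $x\in I$. For such $x$ and large $n$, Step 3 applies to both $u$ and $w^{s_n}$. By \eqref{ell} and \eqref{contract},
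\[
0\le u(T,x)-w^{s_n}(T,x)\le2q(s_n,x)\to0.
\]
Hence $N\cap I$ is null. Since $I$ is arbitrary, Lemma \ref{lem-crit} completes the proof.
\end{proof}

\begin{rem}\rm
The null set can be nonempty here too. Take $v_1\in(\phi(0),1)$, and let $h(x,v)\ge0$ be smooth, supported near $(0,v_1)$ and away from the graph of $\phi$, with $h(0,v_1)=v_1-f_B(v_1)-(J\ast\phi)(0)$. This value is positive because $v-f_B(v)$ is increasing. Changing the value of $\phi$ at $0$ to $v_1$ gives a stationary transition front for $f=f_B+h$.
\end{rem}

\section{Proof of Theorem \ref{thm-sharp}}\label{s5}

Fix a smooth function $\chi_0:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

\begin{proof}[Proof of {\rm(i)}]
Choose $\theta_0\in(0,1)$ and $\ka>0$ with $f'\ge1+\ka$ on $[0,\theta_0]$, and choose $t_0$ with $U(t_0,0)<\theta_0$. Let $w$ solve
\[
w'=(J\ast U)(t,0)-w+f(w),\qquad w(t_0)=\theta_0.
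\]
Then $d=w-U(\cdot,0)$ is positive, and $d'\ge\ka d$ while $w\le\theta_0$. As $U(\cdot,0)$ is also increasing, $w$ stays in $(0,\theta_0]$ for $t\le t_0$ and $w(-\infty)=0$. For $t\ge t_0$ we have $U(t,0)<w(t)<1$, because $J\ast U<1$. So $w(\infty)=1$.

Define $u(t,x)=w(t-x/c)$ for $x\in N$, and $u=U$ elsewhere. Then $J\ast u=J\ast U$, so $u$ solves \eqref{main}. It is a transition front with $X(t)=ct$, and $u\ne U$ exactly on $\R\times N$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $\Lambda(z)=(1+e^{-z})^{-1}$. Then $\Lambda'=\Lambda(1-\Lambda)$ and $\Lambda'(z+y)\le e^{|y|}\Lambda'(z)$. Write $z=ct-x$, so that $u=\Lambda(z+\zeta(x))$, and let $F=J\ast u$. We have
\[
|u(t,x-y)-\Lambda(z)|\le(|y|+1)e^{|y|+1}\Lambda'(z).
\]
Since $\int J=1$ and $\int J'=0$, it follows that $|F-\Lambda(z)|+|F_x|\le C\Lambda'(z)$. Here and below $C$ is independent of $c$. Define
\[
f(t,x,v)=cv(1-v)+h(t,x,v),\qquad h=[v-F(t,x)]\,\chi_0\big(\Lambda^{-1}(v)-z\big),
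\]
with $h=0$ for $v=0,1$. Locally uniformly in $(t,x)$, $h$ vanishes for $v$ near $0$ and $1$, so $h,h_x,h_v$ are continuous. On the support of $h$, the quantities $\Lambda'(z)$ and $v(1-v)$ are comparable, and $|v-\Lambda(z)|\le C\Lambda'(z)$. Hence
\[
|h|+|h_x|\le Cv(1-v),\qquad|h_v|\le C.
\]

For $c\ge2C+1$ we get $v(1-v)\le f\le(c+C)v(1-v)$, and $f_v\le0$ for $v\ge\frac34$. Take $f_B(v)=v(1-v)(v-\frac14)$. It has $f_B'<1$ and $\int_0^1f_B>0$, so by \cite{BFRW} it admits a traveling wave with positive speed. Thus (H2) holds. Finally, $\chi_0(\zeta)=1$ gives $u_t=cu(1-u)=F-u+f(t,x,u)$, and $u$ is a transition front with $X(t)=ct$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
We add to a slowly moving copy of $\phi$ a spike of fixed height and shrinking width, and then choose $f$ so that the sum is a solution.

Let $p$ and $\ka$ be as in Section \ref{s4}. By \eqref{pharnack} and the identity $p=J\ast p/(1-f_B'(\phi))$, we have $p\in C^1$ and
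\begin{equation}\label{pbounds}
|p'|\le Cp,\qquad C^{-1}e^{-K|x|}\le p\le C\phi(1-\phi).
\end{equation}
The last bound follows from $\phi(x)\ge\int_x^{x+1}p$ and $1-\phi(x)\ge\int_{x-1}^xp$.

{\bf Step 1.} We define the front. Let $\chi(t)$ be smooth and nondecreasing, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Let $\zeta(x)=(1-x^2)\chi_0(4x)$. For parameters $A_0>0$ and $\si>0$, set
\begin{gather*}
\xi(t)=A_0\si\int_0^t\chi(r)e^{-\ka r/2}dr,\qquad\Phi=\phi(x-\xi(t)),\qquad\nu=1-f_B'(\Phi)\ge\ka,\\
Z=\frac{\zeta}{\zeta+(1-\zeta)\exp\int_0^t\nu(r,x)dr},\qquad S=\si\chi Z,\qquad u=\Phi+S.
\end{gather*}
We fix $A_0$ below and then take $\si$ small. In particular, $0\le\xi\le1$ and $\si\le(1-\phi(-3))/2$. Then $u\in C^1(\R^2)$ takes values in $(0,1)$ and has the limits of a transition front with $X\equiv0$.

The function $Z$ vanishes for $|x|\ge1$ and satisfies $Z_t=-\nu Z(1-Z)$. For $t\ge0$,
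\[
Z(t,0)=1,\qquad Z\le\min\{1,x^{-2}e^{-\ka t}\},\qquad\int_\R Z\,dx\le4e^{-\ka t/2}.
\]
So for $t\ge1$ we have $S(t,0)=\si$ and $S(t,2e^{-\ka t/2})\le\si/4$. Since $\Phi_x$ is bounded, $\sup_x|u_x(t,x)|\to\infty$.

{\bf Step 2.} We compute the residual:
\begin{equation}\label{residual}
u_t-J\ast u+u-f_B(u)=R_0+R_1+\Theta(t,x,u),
\end{equation}
where
\begin{align*}
R_0&=\dot\xi\,p(x-\xi)-J\ast S,\\
R_1&=\si\chi'Z+\si\nu\chi(1-\chi)Z^2,\\
\Theta(t,x,v)&=\frac\nu\si(v-\Phi)^2-\big[f_B(v)-f_B(\Phi)-f_B'(\Phi)(v-\Phi)\big].
\end{align*}
The term $R_1$ is nonnegative, is supported in $[0,1]\times[-1,1]$, and is at most $C\si$. For small $\si$, Taylor's formula gives $0\le\Theta\le C(v-\Phi)^2/\si$. By \eqref{Jdecay}, (H1) and \eqref{pbounds},
\[
J\ast S\le C_1\si\chi e^{-\ka t/2}p(x-\xi),\qquad|J'\ast S|\le C_1\si\,p(x-\xi),
\]
with $C_1$ independent of $A_0$ and $\si$. Take $A_0=C_1$. Then
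\begin{equation}\label{R0}
R_0\ge0,\qquad R_0+|\partial_xR_0|\le C\si\,\Phi(1-\Phi).
\end{equation}

{\bf Step 3.} We define the nonlinearity. Let $\chi_1\in C_c^\infty((0,1))$ be nonnegative and equal to $1$ on $[\phi(2),(1+\phi(-3))/2]$. Put
\begin{align*}
P(t,x,v)&=\chi_0(x)\chi_1(v)+(1-\chi_0(x))\frac{v(1-v)}{\Phi(1-\Phi)},\\
h(t,x,v)&=(R_0+R_1)P+\chi_0(x)\,\chi_0\Big(\frac{v-\Phi}\si\Big)\Theta(t,x,v),
\end{align*}
and $f=f_B+h$. We have $P(t,x,u(t,x))=1$ everywhere. Also $0\le S\le\si$, and $\Theta(t,x,u)=0$ for $|x|\ge1$. So $h(t,x,u)$ equals the right side of \eqref{residual}, and $u$ solves \eqref{main}.

For small $\si$, the last term of $h$ is supported where $v$ lies in a fixed compact subset of $(0,1)$. By \eqref{pbounds} and \eqref{R0}, the functions $h,h_x,h_v,h_{xv},h_{vv}$ are bounded and continuous. Moreover,
\[
0\le h\le C\si v(1-v),\qquad|h_v|\le C\si\quad\text{for $v$ near $0$ and $1$},
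\]
where $C$ and the neighborhoods do not depend on $\si$. For small $\si$, therefore, $f_v<0$ near $v=0$ and $v=1$, and (H2$_0$) and (H3) hold. The upper bound $f_B+C\si v(1-v)$ is bistable for small $\si$, because the three zeros of $f_B$ are simple.
\end{proof}

\end{document}
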